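\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\pw}{pw}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}

\title{Half-integral Erd\H{o}s-P\'osa property of tree minors with many root sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Claus, Joret, Rambaud, and Robinson (2026) proved a linear Erd\H{o}s-P\'osa bound for tree minors rooted in one set of vertices. With several sets there is no bound at all, already for trees connecting three sets. We show that the linear bound returns, for any number of sets, as soon as vertices may be used twice. In particular, for all sets $A_1,\dots,A_q$ of vertices of a graph, either there are $k$ trees meeting every $A_i$, with each vertex in at most two of them, or $O_q(k)$ vertices meet all such trees.

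We prove the same for rooted models of a fixed tree that meet at least $q$ members of an arbitrary family of sets. We also show that every colorful forest has a linear Erd\H{o}s-P\'osa bound in graphs of the form $G\boxtimes K_2$. As a consequence, any $q$ pairs of sets, each joined by $k$ disjoint paths, can be joined simultaneously by $\Omega_q(k)$ paths each, with congestion two.
\end{abstract}

\maketitle

\section{Introduction}

A family of subgraphs has the Erd\H{o}s-P\'osa property if the absence of $k$ disjoint members forces a set of at most $f(k)$ vertices meeting all members. Erd\H{o}s and P\'osa~\cite{EP} established this for cycles, and Robertson and Seymour~\cite{RS} for the models of any fixed planar graph $H$. The best function $f$ has order $k\log k$ when $H$ has a cycle~\cite{CHJR}, and is linear when $H$ is a forest~\cite{FJW,DJMM}.

The classical linear bounds concern paths attached to prescribed sets of vertices: these are the theorems of Menger, Gallai~\cite{Gallai}, and Mader~\cite{Mader}. Rooted minors bring the two lines of work together. A \emph{model} of $H$ in $G$ is a family $(B_x\mid x\in V(H))$ of disjoint \emph{branch sets}, each inducing a connected subgraph of $G$, with an edge between $B_x$ and $B_y$ whenever $xy\in E(H)$. It is \emph{$S$-rooted} if every branch set meets $S$, and it \emph{meets} a set if some branch set does. For $S$-rooted models of a fixed tree, Hodor, La, Micek, and Rambaud~\cite{HLMR} obtained an $O(k^2)$ bound. Claus, Joret, Rambaud, and Robinson~\cite{CJRR} recently made it linear.

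These results stop short of several root sets for a good reason. Take a large grid, and let $A_1,A_2,A_3$ be its left, top, and right sides. Any two trees meeting all three sets intersect, yet no small set meets all such trees. Kwon and Marx~\cite{KM} showed that the Erd\H{o}s-P\'osa property fails for the models of any connected graph that are required to meet three of the given sets. Protopapas, Thilikos, and Wiederrecht~\cite{PTW,PTW2} determined all colored patterns for which it fails.

The standard remedy is to pack \emph{half-integrally}, allowing each vertex to be used twice. Liu~\cite{Liu} proved that this restores the property for subdivisions of any fixed graph, even with branch vertices confined to prescribed sets. His proof goes through the graph minor structure theorem and does not give a linear bound. We show that for trees the bound is linear.

\begin{theorem}[Main result]\label{thm:main}
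For all positive integers $t,q$ there is a constant $c$ such that the following holds. Let $T$ be a $t$-vertex tree, $G$ a graph, $S\subseteq V(G)$, $\A$ a finite family of subsets of $V(G)$, and $k\ge1$. Consider the $S$-rooted models of $T$ that meet at least $q$ members of $\A$. Either there are $k$ of them such that every vertex lies in at most two, or some set of at most $ck$ vertices meets all of them.
\end{theorem}

The constant does not depend on the size of $\A$, just as in Mader's theorem, which corresponds to $T=K_1$, $S=V(G)$, $q=2$. The dependence on $k$ is clearly optimal, and the grid shows that ``two'' cannot be replaced by ``one''. The case $T=K_1$ contains an approximate Menger theorem for any number of sets.

\begin{corollary}\label{cor:menger}
For every $q$ there is a constant $c$ such that, for every graph $G$, all $A_1,\dots,A_q\subseteq V(G)$, and every $k\ge1$, either $G$ has $k$ trees meeting every $A_i$ such that every vertex lies in at most two of them, or some set of at most $ck$ vertices meets all such trees.
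\end{corollary}

If every vertex may be used $q-1$ times, this follows quickly from Menger's theorem (see Lemma~\ref{lem:spiders}). The difficulty is to come down to two while losing only a constant factor. The usual approach to routing with low congestion first cuts the graph into well-linked pieces~\cite{CKS} and then routes in each piece~\cite{Chu12,CL,CE}. Both steps lose logarithmic factors. Our main new tool, Lemma~\ref{lem:dichotomy}, says that if the first step cannot be done at constant cost, then there is a cut across which the $q$ sets can be divided into two smaller groups. This permits an induction on $q$, whose base case is the theorem of~\cite{CJRR}.

We also treat forests in which each vertex has its own requirements. Following~\cite{PTW}, a \emph{$q$-colorful graph} is a graph in which every vertex carries a subset of $[q]$, its \emph{colors}. In a model of a colorful graph, each $B_x$ must contain a vertex of each color of $x$. A \emph{weak model} is defined in the same way, except that a vertex may lie in two branch sets, and $B_x,B_y$ need only intersect or be adjacent when $xy$ is an edge. A \emph{packing} of weak models is a collection in which every vertex lies in at most two branch sets in total.

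\begin{theorem}\label{thm:forests}
For all positive integers $t,q$ there is a constant $c$ such that, for every $q$-colorful forest $F$ on $t$ vertices, every $q$-colorful graph $G$, and every $k\ge1$, either $G$ has a packing of $k$ weak models of $F$, or there is a set $X$ of at most $ck$ vertices such that some component of $F$ has no weak model in $G-X$.
\end{theorem}

Let $G\boxtimes K_2$ be obtained from $G$ by replacing each vertex with two adjacent twins having its colors. Packings of weak models in $G$ are exactly the projections of collections of disjoint ordinary models in $G\boxtimes K_2$. Hence every colorful forest has the ordinary Erd\H{o}s-P\'osa property, with a linear bound, in these graphs. In general graphs this fails already for two colors~\cite{PTW,CJRR}. Taking for $F$ a set of $q$ isolated vertices with two colors each gives the following.

\begin{corollary}\label{cor:routing}
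For every $q$ there is a constant $c$ such that the following holds. If, for each $i\in[q]$, a graph has $ck$ disjoint $A_i$--$B_i$ paths, then one can choose $k$ $A_i$--$B_i$ paths for each $i$ so that every vertex lies in at most two of the $qk$ paths.
\end{corollary}

When the ends of the paths are paired individually, rather than in boundedly many groups, a polylogarithmic loss is unavoidable at any constant congestion~\cite{ACGKTZ}.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up the notation and develops our tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, by way of a structure theorem (Theorem~\ref{thm:structure}), and Theorem~\ref{thm:forests} in Section~\ref{sec:forests}. Section~\ref{sec:open} contains two open problems.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph. Two sets \emph{touch} if they intersect or are joined by an edge. The \emph{congestion} of an indexed family of sets is the largest number of its members containing a common vertex. A \emph{linkage} is a set of pairwise vertex-disjoint paths. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last; it may consist of one vertex. When we pass to a subgraph, sets of vertices are tacitly restricted to it. The constants hidden in $\Omega(\cdot)$ are positive and depend only on the parameters fixed at the start of the statement being proved.

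For disjoint sets $X,Y$, let $e(X,Y)$ be the number of edges between them, and let $d(U)=d_G(U)=e(U,V(G)\sm U)$. We use the standard inequality
\begin{equation}\label{eq:posi}
d(U\sm U')+d(U'\sm U)\le d(U)+d(U'),
\end{equation}
which also holds when edges have nonnegative capacities.

A \emph{path decomposition of $(G,S)$} is a path decomposition of $G[U]$, for some $U\supseteq S$, such that the neighborhood of each component of $G-U$ is contained in a bag. The least width of such a decomposition is denoted by $\pw(G,S)$. We rely on the following published results.

\begin{theorem}\label{thm:known}
There is a function $g$ such that the following hold for every $t$-vertex tree $T$, graph $G$, set $S\subseteq V(G)$, and $k\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{\cite{HLMR}} If $G$ has no $S$-rooted model of $T$, then $\pw(G,S)\le2t-2$.
\item \textup{\cite{CJRR}} If $G$ has no $k$ disjoint $S$-rooted models of $T$, then there is a set $Z$ with $|Z|\le g(t)k$ such that $G-Z$ has no $S$-rooted model of $T$.
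\end{enumerate}
In the situation of \textup{(b)}, we thus have $\pw(G-Z,S)\le 2t-2$.
\end{theorem}

\begin{theorem}[Lov\'asz~\cite{Lov}, Cherkassky~\cite{Che}]\label{thm:LC}
Consider a graph with nonnegative rational edge capacities and at least two terminals. There is a family of paths with positive weights, respecting the capacities, such that each path joins two distinct terminals and contains no other, and for each terminal the total weight of the paths ending there equals the minimum capacity of a cut separating it from the other terminals.
\end{theorem}

The next lemma is the usual Helly argument, as used in~\cite{HLMR,CJRR}.

\begin{lemma}\label{lem:helly}
Let $(W_1,\dots,W_m)$ be a path decomposition of $(G,S)$ with bags of size at most $w$. For each connected set $B$ meeting $S$, the set $I(B)=\{i\mid W_i\cap B\ne\emptyset\}$ is a nonempty interval. If two such sets touch, their intervals intersect. Consequently, every family of connected sets meeting $S$ either has $k$ disjoint members or is met by a set of at most $w(k-1)$ vertices.
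\end{lemma}

\begin{proof}
Let $U=\bigcup_iW_i$. Obtain $G^*$ from $G[U]$ by turning the neighborhood of each component $D$ of $G-U$ into a clique. The given bags form a path decomposition of $G^*$. If $B$ is connected and meets both $S$ and $D$, then it meets the neighborhood of $D$. Hence $B\cap U$ is connected in $G^*$, and if $B,B'$ touch in $G$ then $B\cap U,B'\cap U$ touch in $G^*$. This proves the first two assertions. Finally, a family of intervals has $k$ disjoint members or is met by at most $k-1$ points.
\end{proof}

\begin{lemma}\label{lem:spiders}
Let $q\ge1$ and $A_0,\dots,A_q\subseteq V(G)$. Let $\tau$ be the least size of a set meeting every connected set that meets all of $A_0,\dots,A_q$. Then there is $Y\subseteq A_0$ with $|Y|\ge\tau/q$ such that, for each $i\in[q]$, there is a linkage of $|Y|$ paths that start in $Y$ and end in $A_i$.
\end{lemma}

\begin{proof}
The sets of first vertices of linkages ending in $A_i$ are the independent sets of a matroid $M_i$ on $V(G)$, a gammoid. Let $Y$ be a maximal subset of $A_0$ that is independent in all $M_i$, and let $Y_i$ be its closure in $M_i$. Then $A_0\subseteq\bigcup_iY_i$. By Menger's theorem, a set $Z_i$ of size $|Y|$ meets all $Y_i$--$A_i$ paths. Every connected set meeting $A_0,\dots,A_q$ meets some $Y_i$, and hence $Z_i$. Thus $\tau\le q|Y|$.
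\end{proof}

Given $S$, $\A$, and $q$, call a set \emph{rich} if it is connected, meets $S$, and meets at least $q$ members of $\A$. Let $\tau(G)$ be the least size of a set meeting all rich sets. Threshold rounding and color coding~\cite{AYZ} reduce $\A$ to $q$ sets.

\begin{lemma}\label{lem:coding}
There are sets $A_1,\dots,A_q$ such that every connected set meeting $S,A_1,\dots,A_q$ is rich, and at least $\tau(G)/(2(q+1)q^{q+1})$ vertices are needed to meet all such sets.
\end{lemma}

\begin{proof}
Choose weights $x_v\ge0$ giving every rich set weight at least $1$, with minimum total weight $\tau^*$. We first show that $\tau(G)\le2q(q+1)\tau^*$.

For a set $A$, let $D_A(v)$ be the least weight of a path from $v$ to $A$, not counting $x_v$, or $\infty$ if there is no such path. Put $R=1/(2q+2)$, and say that $A$ is \emph{near} $v$ if $D_A(v)<R$. If $x_v<1/2$ and $S$ is near $v$, then fewer than $q$ members of $\A$ are near $v$. Otherwise $q+1$ paths from $v$ would form a rich set of weight less than $1$.

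Pick $r\in[0,R)$ uniformly at random. Put $v$ in $Z$ if $x_v\ge1/2$, or if $S$ is near $v$ and $D_A(v)\le r<D_A(v)+x_v$ for some $A$ that is $S$ or a member of $\A$. Then $v\in Z$ with probability at most $qx_v/R$. Let $K$ be a component of $G-Z$ meeting $S$. We have $D_A(v)\le D_A(u)+x_u$ for every edge $uv$. Induction along paths of $K$ therefore shows that $D_S(v)+x_v\le r$ for all $v$ in $K$. It then shows the same for every $A\in\A$ meeting $K$. So all these members are near any vertex of $K$, and there are fewer than $q$ of them. Thus $Z$ meets all rich sets, and $\tau(G)\le q\tau^*/R$ as claimed.

By linear programming duality, there is a weighting of the rich sets with total weight $\tau^*$ in which every vertex carries weight at most $1$. Give each member of $\A$ a random color in $[q]$, and let $A_i$ be the union of the members of color $i$. Each rich set meets all $A_i$ with probability at least $q^{-q}$. For some coloring, the rich sets meeting all $A_i$ have weight at least $q^{-q}\tau^*$, so that many vertices are needed to meet them.
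\end{proof}

\subsection{Well-linked sets}
For $0<\alpha\le1$, a set $W$ is \emph{$\alpha$-well-linked} in $G$ if
\[d(U)\ge\alpha\min\{|U\cap W|,|W\sm U|\}\qquad\text{for all }U\subseteq V(G).\]
Subsets of $W$ inherit this property. Throughout, $\Delta$ and $s$ are positive integers.

\begin{lemma}\label{lem:link}
Let $G$ have maximum degree at most $\Delta$, and let $X,Y$ be subsets of size at least $m$ of an $\alpha$-well-linked set $W$. Then there is a linkage of at least $\alpha m/(2\Delta)$ $X$--$Y$ paths.
\end{lemma}

\begin{proof}
Let $Z$ meet all $X$--$Y$ paths, and let $U$ be the union of the components of $G-Z$ meeting $X$. Then $\Delta|Z|\ge d(U)\ge\alpha(m-|Z|)$. Apply Menger's theorem.
\end{proof}

The following lemma is a version of Chuzhoy's weak $2$-cluster chains~\cite{Chu16}. The proof adapts the contraction and random partition argument of~\cite{Chu12,CC}. Given $W$, let $\partial C$ be the set of vertices of $C$ that lie in $W$ or have a neighbor outside $C$.

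\begin{lemma}\label{lem:clusters}
Let $G$ have maximum degree at most $\Delta$, and let $W$ be $\alpha$-well-linked. Put $\beta=\alpha/200$ and $\theta=\beta|W|$, and suppose that $\theta\ge\Delta$. Then there are disjoint sets $C_1,C_2\subseteq V(G)$ such that, for each $C\in\{C_1,C_2\}$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every $A\subseteq W$ there is a linkage of at least $\beta|A|/\Delta$ $A$--$C$ paths;
\item every set of at most $\theta$ vertices of $\partial C$ is $\beta$-well-linked in $G[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|W|$. Call $U$ \emph{small} if $d(U)\le\theta$ and $|U\cap W|\le n/2$; in that case $|U\cap W|\le\theta/\alpha=n/200$. Call a set \emph{thin} if it is contained in a small set. Singletons are thin. Choose a partition of $V(G)$ into thin sets that minimizes the number $m$ of \emph{crossing} edges, that is, edges joining different parts.

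Every part $X$ satisfies $d(X)\le\theta$. Suppose not, and take a small $U\supseteq X$ with $d(U)$ minimum. For any other part $X'$ we have $d(U\sm X')\ge d(U)$, so $d(X'\sm U)\le d(X')$ by~\eqref{eq:posi}. Replacing $X$ by $U$ and each $X'$ by $X'\sm U$ then decreases $m$, a contradiction. Moreover, some union of parts contains between $99n/200$ and $n/2$ vertices of $W$, so $m\ge99\theta$.

Assign each part independently and uniformly to $V_1$ or $V_2$. The number of crossing edges inside $V_j$ has mean $m/4$. Each crossing edge shares a part with at most $2\theta$ crossing edges, itself included, so the variance is at most $\theta m/2\le m^2/198$. By Chebyshev's inequality, this number is below $m/8$ with probability at most $64/198<1/2$. Fix an assignment in which each $V_j$ contains at least $m/8$ crossing edges.

Let $b(X)=d(X)+|X\cap W|$. For a partition $(X,Y)$ of a set $C$, write $e=e(X,Y)$, $a=b(X)-e$, and $a'=b(Y)-e$, so that $b(C)=a+a'$. Call the partition \emph{sparse} if $e<\beta\min\{a,a',\theta\}$. We claim that each $V_j$ contains a set $C_j$ that is not thin and has no sparse partition.

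Suppose not. Starting from $V_j$, repeatedly split a set that is not thin along a sparse partition, until all sets are thin. Let $\Phi$ be the sum of $\max\{0,b(X)-\theta/4\}$ over the current sets $X$. Initially,
\[\Phi\le m+n\le m+\frac{m}{99\beta}\le\frac{m}{60\beta}.\]
A set $C$ that is not thin has $b(C)>\theta$. So when it is split, with $a\le a'$ say, we have $a'>\theta/2$, and $\Phi$ decreases by
\[\min\{a-e,\ \theta/4-2e\}\ \ge\ \Big(\frac1{4\beta}-2\Big)e\ \ge\ \frac{e}{5\beta}.\]
Hence at most $m/12$ edges are cut in total. Replacing the parts inside $V_j$ by the final sets decreases $m$. This contradiction proves the claim.

Let $C=C_j$. If $B\subseteq\partial C$ and $|B|\le\theta$, then $|X\cap B|\le\min\{a,\theta\}$ and $|Y\cap B|\le\min\{a',\theta\}$ for every partition $(X,Y)$ of $C$. This gives (b). For (a), suppose that a set $Z$ with $|Z|<\beta|A|/\Delta$ meets all $A$--$C$ paths. Let $U$ be the union of $Z$ and the components of $G-Z$ meeting $C$. Then $d(U)<\beta|A|\le\theta$. Since $C\subseteq U$ is not thin, $|U\cap W|>n/2$, and so $|W\sm U|\le d(U)/\alpha<|A|/200$. But $A\subseteq Z\cup(W\sm U)$, a contradiction.
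\end{proof}

Let $T$ be a tree. A \emph{$T$-packing of size $n$} is a family $(B_{j,x}\mid j\in[n],x\in V(T))$ of connected \emph{branch sets}, with congestion at most $2$, such that $B_{j,x}$ and $B_{j,y}$ touch whenever $xy\in E(T)$. It is \emph{rainbow} for $A_1,\dots,A_q$ if, for each $i$, every branch set contains a designated vertex of $A_i$, its \emph{$i$-root}, and the $i$-roots of different branch sets are distinct.

\begin{lemma}\label{lem:welllinked}
For all $q,t,\Delta,\alpha$ there are $\eps>0$ and $m_0$ such that the following holds. Let $G$ have maximum degree at most $\Delta$, and let $A_1,\dots,A_q$ be disjoint sets of size $m\ge m_0$ whose union $W$ is $\alpha$-well-linked. Then, for every $t$-vertex tree $T$, there is a rainbow $T$-packing of size at least $\eps m$.
\end{lemma}

\begin{proof}
We use induction on $q$, assuming throughout that $m$ is large enough.

Suppose that $q\le2$. By Lemma~\ref{lem:link} there is a linkage $\mathcal Q$ of $\Omega(m)$ $A_1$--$A_q$ paths. Let $S$ be the set of their first vertices, and let $k-1$ be the maximum number of disjoint $S$-rooted models of $T$. Take $Z$ from Theorem~\ref{thm:known}. Any two connected sets containing more than half of $S$ intersect. By Lemma~\ref{lem:helly}, we can therefore add at most $2t$ vertices to $Z$ so that each component of $G-Z$ contains at most half of $S$. Then some union $U$ of such components and of vertices of $Z$ contains between $1/4$ and $3/4$ of $S$. Thus
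\[\alpha|S|/4\le d(U)\le\Delta(g(t)k+2t),\]
and $k=\Omega(m)$. Take $k-1$ disjoint $S$-rooted models, and add to each branch set a path of $\mathcal Q$ starting in it. This is the required packing.

Now let $q\ge3$. Take $\beta,\theta,C_1,C_2$ from Lemma~\ref{lem:clusters}, and put $m_1=\lfloor\beta m/(2\Delta)\rfloor$. For each $i\in[3]$, take $2m_1$ disjoint $A_i$--$C_1$ paths and stop each at its first vertex in $C_1\cup C_2$. At least $m_1$ of them end in the same $C_j$, and two values of $i$ give the same $j$. After renaming, there is for $i=1,2$ a linkage $\mathcal R_i$ of $m_1$ $A_i$--$C_1$ paths in $G-C_2$. The last vertices of all these paths lie in $\partial C_1$, so they form a $\beta$-well-linked set in $G[C_1]$.

Let $m_2=\lceil\beta m_1/(4\Delta)\rceil$, and let $Z$ be any set of fewer than $m_2$ vertices. At least $m_1/2$ paths of each $\mathcal R_i$ avoid $Z$. By Lemma~\ref{lem:link}, their last vertices are joined by $m_2$ disjoint paths in $G[C_1]$, one of which avoids $Z$. So $Z$ does not separate $A_1$ from $A_2$ in $G-C_2$. Hence $G-C_2$ has a linkage $\mathcal Q$ of $m_2$ $A_1$--$A_2$ paths. Let $A_2'$ be the set of their last vertices, and choose $A_i'\subseteq A_i$ of size $m_2$ for $i\ge3$.

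Put $m_3=\lfloor\beta m_2/\Delta\rfloor=\Omega(m)$. We claim that there is a linkage $\mathcal P$ with $m_3$ paths starting in each of $A_2',\dots,A_q'$, each meeting $C_2$ exactly in its last vertex. To see this, add for each $i\ge2$ a set $N_i$ of $m_3$ new vertices adjacent to all of $A_i'$. Let $Z$ separate $\bigcup_iN_i$ from $C_2$, and let $I=\{i\mid N_i\not\subseteq Z\}$. Then $Z\cap V(G)$ separates $\bigcup_{i\in I}A_i'$ from $C_2$, so it has size at least $|I|m_3$ by Lemma~\ref{lem:clusters}(a). Thus $|Z|\ge(q-1)m_3$, and Menger's theorem gives the claim.

Let $B_i\subseteq\partial C_2$ be the set of last vertices of the paths of $\mathcal P$ starting in $A_i'$. Since $(q-1)m_3\le\theta$, the set $B_2\cup\dots\cup B_q$ is $\beta$-well-linked in $G[C_2]$. By induction, $G[C_2]$ has a $T$-packing of size $\Omega(m)$ that is rainbow for $B_2,\dots,B_q$. Add to each branch set the paths of $\mathcal P$ ending at its roots. One of these starts in $A_2'$; add also the path of $\mathcal Q$ ending at that vertex. The first vertices of the added paths are the new roots. Nothing changes inside $C_2$. Each path is used at most once, so a vertex outside $C_2$ lies in at most two branch sets.
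\end{proof}

\subsection{Systems}
A \emph{system} in $G$ is a family $(H_y\mid y\in Y)$ of connected sets, where $Y\subseteq V(G)$ and $y\in H_y$. For $U\subseteq V(G)$, let $Y(U)=\{y\in Y\mid H_y\subseteq U\}$. If the congestion is at most $s$, then at most $s$ members contain both ends of any given edge. In particular,
\begin{equation}\label{eq:broken}
\text{at most $s\,d(U)$ of the sets $H_y$ meet both $U$ and $V(G)\sm U$.}
\end{equation}

\begin{lemma}\label{lem:system}
For all $q,t,s,\Delta,\delta$ there are $\eps>0$ and $m_0$ such that the following holds. Let $(H_y\mid y\in Y)$ be a system of congestion at most $s$ in a graph of maximum degree at most $\Delta$, with $Y$ $\delta$-well-linked. Suppose that each of $A_1,\dots,A_q$ is met by at least $m\ge m_0$ of the sets $H_y$. Then, for every $t$-vertex tree $T$, there is a rainbow $T$-packing of size at least $\eps m$.
\end{lemma}

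\begin{proof}
For each $i$ in turn, greedily choose $\lfloor m/(qs)\rfloor$ pairs $(a,y)$ with $a\in A_i\cap H_y$, such that $H_y$ contains no previously chosen vertex $a$. This is possible because each chosen vertex excludes at most $s$ sets. The chosen vertices $a$ are distinct, and so are the $y$. Let $W$ be the set of the former. By~\eqref{eq:broken}, we have $|U\cap Y|\ge|U\cap W|-s\,d(U)$ for every $U$, and likewise for its complement. Hence $W$ is $\frac{\delta}{1+s}$-well-linked, and Lemma~\ref{lem:welllinked} applies.
\end{proof}

We come to our main tool.

\begin{lemma}\label{lem:dichotomy}
Let $(H_y\mid y\in Y)$ be a system of congestion at most $s$ in a graph $G$ of maximum degree at most $\Delta$. Put $n=|Y|$ and $\delta=1/(1600s)$. Then one of the following holds.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are disjoint sets $U_j\subseteq V(G)$ such that $Y(U_j)$ is $\delta$-well-linked in $G[U_j]$ for each $j$, and $\sum_j|Y(U_j)|\ge n/4$.
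\item There are a partition $(V_1,V_2)$ of $V(G)$ and a linkage of at least $\delta n/(200\Delta)$ paths from $Y(V_1)$ to $Y(V_2)$, each having exactly one edge between $V_1$ and $V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w(U)=|U\cap Y|$, and let $G_1=G$. As long as $w(V(G_j))>0$, choose $X_j\subseteq V(G_j)$ with
\[w(X_j)>0\qquad\text{and}\qquad d_{G_j}(X_j)\le\delta\,w(X_j),\]
and with $w(X_j)$ minimum subject to this. Such a set exists because $V(G_j)$ qualifies. Then put $G_{j+1}=G_j-X_j$. The sets $X_j$ cover $Y$, and at most $\sum_jd_{G_j}(X_j)\le\delta n$ edges of $G$ leave some $X_j$.

Call $P\subseteq X_j$ \emph{sparse} if $e(P,X_j\sm P)\le\delta w(P)$. Let $J$ be the set of indices $j$ for which $X_j$ has a sparse subset $P_j$ with
\[\tfrac14w(X_j)\le w(P_j)\le\tfrac34w(X_j).\]

\smallskip\noindent\emph{Case 1: $\sum_{j\notin J}w(X_j)\ge n/2$.}
We prune each $X_j$ with $j\notin J$ in the standard way. Take an inclusion-wise maximal sparse $P\subseteq X_j$ with $w(P)<w(X_j)/4$, and let $U_j=X_j\sm P$. Then $Y\cap U_j$ is $\delta$-well-linked in $G[U_j]$. Otherwise, some nonempty $P'\subseteq U_j$ has $w(P')\le w(U_j)/2$ and $e(P',U_j\sm P')<\delta w(P')$. Then $P\cup P'$ is sparse and $w(P\cup P')\le\frac34w(X_j)$, contradicting either $j\notin J$ or the maximality of $P$.

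At most $2\delta n$ edges leave some $U_j$. Therefore $\sum_j|Y(U_j)|\ge3n/8-2s\delta n\ge n/4$, and (1) holds.

\smallskip\noindent\emph{Case 2: $\sum_{j\in J}w(X_j)>n/2$.}
Here $\sum_{j\in J}w(P_j)\ge n/8$ and $\sum_{j\in J}d(P_j)\le3\delta n$. Put $\eta=200\delta=1/(8s)$. Give the edges of $G$ capacity $1$, and add new terminals $t_0$ and $t_j$ for $j\in J$. Join each $y\in Y$ by an edge of capacity $\eta$ to $t_j$ if $y\in P_j$, and to $t_0$ if $y$ lies in no $P_j$. For $j\in J$ and $Q\subseteq V(G)$, the cut around $\{t_j\}\cup Q$ has capacity
\[f_j(Q)=d(Q)+\eta\,w(Q\triangle P_j).\]
Let $Q_j$ be an inclusion-wise minimal minimizer of $f_j$. For $i\ne j$, inequality~\eqref{eq:posi} shows that $Q_j\sm Q_i$ is also a minimizer of $f_j$. So the sets $Q_j$ are pairwise disjoint. Let $D=\sum_{j\in J}d(Q_j)$.

We first show that $D\ge\delta n/25$. Since $f_j(Q_j)\le f_j(P_j)=d(P_j)$, we have
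\[\sum_{j\in J}w(Q_j\triangle P_j)\le3\delta n/\eta=3n/200.\]
Call $j$ \emph{good} if $w(Q_j\triangle P_j)\le w(P_j)/4$. The sum of $w(P_j)$ over the other indices in $J$ is at most $12n/200<n/16$, so the sum over the good ones is at least $n/16$. For good $j$, the set $Q=Q_j\cap V(G_j)$ satisfies
\[0<\tfrac34w(P_j)\le w(Q)\le\tfrac54w(P_j)<w(X_j).\]
By the minimality of $w(X_j)$, it follows that $d(Q_j)\ge d_{G_j}(Q)>\frac34\delta w(P_j)$. Summing gives $D\ge3\delta n/64\ge\delta n/25$.

Now take the weighted paths of Theorem~\ref{thm:LC}. For $j\in J$, those ending at $t_j$ have total weight $f_j(Q_j)$. Hence they saturate the cut around $\{t_j\}\cup Q_j$, each of them uses exactly one edge of this cut, and no other path uses any. In particular, the paths ending at $t_j$ whose edge in this cut belongs to $G$ have total weight $d(Q_j)$. Orient each of these away from $t_j$, let $t_i$ be its other end, and delete both terminals. What remains is a path of $G$ between two vertices of $Y$. It starts in $Q_j$, leaves $Q_j$ and never returns, and avoids $Q_\ell$ for all $\ell\in J\sm\{i,j\}$. Over all $j$, these oriented paths have total weight $D$.

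Put each $Q_j$ in $V_1$ independently with probability $1/2$, and let $V_2=V(G)\sm V_1$. Call an oriented path as above \emph{useful} if $Q_j$ was put in $V_1$, and either $i=0$ or $Q_i$ was not. This happens with probability at least $1/4$. Fix a choice for which the useful paths have weight at least $D/4$. A useful path goes from $V_1$ to $V_2$ and has exactly one edge between them. No path is useful in both directions, so the useful paths respect the capacities.

Since $d(V_1)\le D$, at most $sD$ vertices of $Y$ lie outside $Y(V_1)\cup Y(V_2)$, by~\eqref{eq:broken}. Each is an end of paths of total weight at most $\eta$. So the useful paths from $Y(V_1)$ to $Y(V_2)$ have weight at least $D/4-\eta sD=D/8$. Every vertex lies on useful paths of total weight at most $\Delta$. Direct the edges between $V_1$ and $V_2$ towards $V_2$, and all other edges both ways. In this digraph at least $D/(8\Delta)$ vertices are needed to meet all paths from $Y(V_1)$ to $Y(V_2)$. Menger's theorem gives (2).
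\end{proof}

\section{Proof of main result}\label{sec:proof}

Everything rests on the following statement, which lowers the congestion of a system to two at the cost of a constant factor.

\begin{theorem}\label{thm:technical}
For all $q,t,s,\Delta$ there is $\eps>0$ such that the following holds. Let $(H_y\mid y\in Y)$ be a system of congestion at most $s$ in a graph $G$ of maximum degree at most $\Delta$, with every $H_y$ meeting all of $A_1,\dots,A_q$. Let $T$ be a $t$-vertex tree. Then at least $\eps|Y|$ of the sets $H_y$ are pairwise disjoint, or $G$ has a rainbow $T$-packing of size at least $\eps|Y|$.
\end{theorem}

We postpone its proof to the end of the section. We first derive an excluded-tree theorem for several root sets, in which the degree is unrestricted, and from it Theorem~\ref{thm:main}. A $T$-packing is \emph{rich} if all its branch sets are.

\begin{theorem}\label{thm:structure}
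For all $t,q$ there is a constant $c$ such that the following holds for every $t$-vertex tree $T$, graph $G$, set $S\subseteq V(G)$, family $\A$, and $k\ge1$. If $G$ has no rich $T$-packing of size $k$, then there are a set $Z$ with $|Z|\le ck$ and a set $U$ meeting every rich set of $G-Z$ such that $\pw(G-Z,U)<c$.
\end{theorem}

\begin{proof}[Proof, assuming Theorem~\ref{thm:technical}]
For a subgraph $D$ of $G$, let $\nu(D)$ be the maximum number of disjoint rich sets in $D$, and $\rho(D)$ the maximum size of a rich $T$-packing in $D$. We first show that
\begin{equation}\label{eq:core}
\tau(D)\le c_0\big(\nu(D)+\rho(D)\big)
\end{equation}
for some $c_0=c_0(t,q)$. Apply Lemma~\ref{lem:coding} to $D$, and then Lemma~\ref{lem:spiders} with $A_0=S$. We obtain $Y\subseteq S$ with $|Y|=\Omega(\tau(D))$ and $q$ linkages from $Y$ to $A_1,\dots,A_q$. Their union has maximum degree at most $2q$. In this union, let $H_y$ consist of the vertices of the $q$ paths starting at $y$. This system has congestion at most $q$. Theorem~\ref{thm:technical}, applied with the sets $S,A_1,\dots,A_q$, gives~\eqref{eq:core}.

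Let $\mathcal H$ be a largest family of disjoint rich sets in $G$, and let $Y$ now consist of one vertex from each. There are no $k$ disjoint $Y$-rooted models of $T$. Otherwise, adding to each branch set the member of $\mathcal H$ containing one of its vertices of $Y$ would give a rich $T$-packing of size $k$. By Theorem~\ref{thm:known}, there are a set $Z_0$ with $|Z_0|\le g(t)k$ and a path decomposition $(W_1,\dots,W_m)$ of $(G-Z_0,Y)$ with bags of size at most $2t$. Let $\D$ be the set of components of $G-Z_0-\bigcup_iW_i$. For $D\in\D$, let $N(D)$ be its neighborhood in $G-Z_0$.

No $D\in\D$ meets $Y$. So a member of $\mathcal H$ that meets $D$ also meets $Z_0$ or $N(D)$. By the maximality of $|\mathcal H|$, every $\D'\subseteq\D$ therefore satisfies
\[\sum_{D\in\D'}\nu(D)\le|Z_0|+2t|\D'|.\]
Applied to $\D_1=\{D\in\D\mid\nu(D)>4t\}$, this gives $\sum_{D\in\D_1}\nu(D)\le2|Z_0|$. Let $\D_2=\{D\in\D\sm\D_1\mid\rho(D)\ge1\}$. Since $\sum_{D\in\D}\rho(D)<k$, we have $\sum_{D\in\D_2}\nu(D)\le4tk$. By~\eqref{eq:core}, there is a set $Z_1$ inside the members of $\D_1\cup\D_2$ that meets all their rich sets, with
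\[|Z_1|\le c_0(2|Z_0|+4tk+k).\]
By~\eqref{eq:core} again, every other $D\in\D$ contains a set $X_D$ of at most $4tc_0$ vertices meeting all its rich sets.

Let $Z=Z_0\cup Z_1$ and $U=\bigcup_iW_i\cup\bigcup_DX_D$. Then $U$ meets all rich sets of $G-Z$. For each $D\in\D\sm(\D_1\cup\D_2)$, choose a bag $W_i\supseteq N(D)$ and insert the bag $W_i\cup X_D$ right after it. The result is a path decomposition of $(G-Z,U)$ with bags of size at most $2t+4tc_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a tree $T'$ of pathwidth at least $4t$, depending only on $t$. Suppose first that $G$ has a rich $T'$-packing $(B_{j,x})$ of size $k$. The sets $B_j=\bigcup_xB_{j,x}$ are rich and have congestion at most $2$.

Each $G[B_j]$ contains an $S$-rooted model of $T$. Otherwise, by Theorem~\ref{thm:known}(a), $(G[B_j],S)$ has a path decomposition with bags of size at most $2t-1$. Each bag meets at most $4t-2$ of the sets $B_{j,x}$. By Lemma~\ref{lem:helly}, the intervals $I(B_{j,x})$ then define a path decomposition of $T'$ of width less than $4t$, a contradiction. As $B_j$ is connected, we can enlarge the branch sets of the model until they cover $B_j$. The model then meets at least $q$ members of $\A$, and we have the first outcome.

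If there is no such packing, apply Theorem~\ref{thm:structure} to $T'$, obtaining $c$, $Z$, and $U$. The vertex set of each model under consideration is rich, so it meets $U$ if it avoids $Z$. By Lemma~\ref{lem:helly}, either $k$ of these models are disjoint, or $Z$ and at most $c(k-1)$ further vertices meet all of them.
\end{proof}

It remains to prove Theorem~\ref{thm:technical}.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
We use induction on $q$, for all $s$ simultaneously. Let $n=|Y|\ge1$.

Let $q=1$. Choose $k$ minimal such that there are neither $k$ disjoint sets $H_y$ nor $k$ disjoint $A_1$-rooted models of $T$; note that $k\ge2$. By Theorem~\ref{thm:known} and Lemma~\ref{lem:helly}, a set of at most $(g(t)+2t)k$ vertices meets every $H_y$. Hence $n\le s(g(t)+2t)k$, and $k-1=\Omega(n)$. Disjoint $A_1$-rooted models form a rainbow $T$-packing, so we are done.

Now let $q\ge2$, and apply Lemma~\ref{lem:dichotomy}. Suppose that its outcome (1) holds, and take $m_0$ from Lemma~\ref{lem:system}. If $|Y(U_j)|\ge m_0$, that lemma, applied to the system $(H_y\mid y\in Y(U_j))$, gives a rainbow $T$-packing of size $\Omega(|Y(U_j)|)$ in $G[U_j]$. If $0<|Y(U_j)|<m_0$, we take a single set $H_y\subseteq U_j$. The indices of one of these two kinds contribute at least $n/8$ to $\sum_j|Y(U_j)|$. Since the sets $U_j$ are disjoint, the result follows.

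Suppose that outcome (2) holds, with paths $P_1,\dots,P_p$, where $p=\Omega(n)$. Let $P_j$ start at $y_j\in Y(V_1)$, end at $z_j\in Y(V_2)$, and use the edge $u_jv_j$ with $u_j\in V_1$ and $v_j\in V_2$. We deal with $A_1$ and $A_2$ inside $V_1$, and with the other sets inside $V_2$.

The $p$ sets $H_{y_j}\cup(V(P_j)\cap V_1)$ are connected in $G[V_1]$ and have congestion at most $s+1$. Each meets $A_1$, $A_2$, and $A_0=\{u_1,\dots,u_p\}$. By Lemma~\ref{lem:spiders}, there is $J\subseteq[p]$ with $|J|\ge p/(2s+2)$ such that, for $i=1,2$, the graph $G[V_1]$ has a linkage $(L_{i,j}\mid j\in J)$ in which $L_{i,j}$ goes from $u_j$ to $A_i$.

The sets $H_{z_j}\cup(V(P_j)\cap V_2)$ with $j\in J$ form a system in $G[V_2]$ of congestion at most $s+1$. Each meets the $q-1$ sets $A^*,A_3,\dots,A_q$, where $A^*=\{v_j\mid j\in J\}$. Apply the induction hypothesis. If $\Omega(n)$ of these sets are pairwise disjoint, then so are the corresponding sets $H_{z_j}$. Otherwise, $G[V_2]$ has a $T$-packing of size $\Omega(n)$ that is rainbow for $A^*,A_3,\dots,A_q$. To each branch set, whose root in $A^*$ is $v_j$ say, add the vertices of $L_{1,j}$ and $L_{2,j}$. Use the last vertices of these two paths as its roots in $A_1$ and $A_2$. Different branch sets have different roots $v_j$, so each vertex of $V_1$ lies in at most two branch sets. We obtain a $T$-packing of size $\Omega(n)$ that is rainbow for $A_1,\dots,A_q$.
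\end{proof}

\section{Generalization to colorful forests}\label{sec:forests}

For a forest, the models of the different components must share the host graph. We separate them using a decomposition of bounded depth. Where they cannot be separated, Lemma~\ref{lem:system} handles them all at once.

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Give all vertices of $F$ and $G$ one additional color. This does not change the weak models, and ensures that every component of $F$ uses some color. Let $A_i$ be the set of vertices of $G$ having color $i$.

Suppose first that $F$ is a tree, and let $I$ be the set of colors it uses. Apply Theorem~\ref{thm:structure} with $T=F$, $S=V(G)$, $\A=(A_i\mid i\in I)$, and $|I|$ in place of $q$. A rich $F$-packing is a packing of weak models. Also, the vertex set of any weak model is rich, and weak models with disjoint vertex sets form a packing. So Theorem~\ref{thm:structure} and Lemma~\ref{lem:helly} prove the theorem for trees.

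Now let $F$ have components $F_1,\dots,F_r$, and suppose that the second outcome fails. By the case of trees, each $F_j$ has a packing of $N$ weak models, where $N/k$ can be made as large as we wish by increasing $c$. It suffices to find a packing of $\Omega(N)$ weak models of $F$ when $N$ is large.

In each branch set, mark one vertex of each required color, and one vertex witnessing each required touching. Replace the branch set by a minimal tree in it containing the marked vertices. Let $G'$ be the union of all these trees and of the edges witnessing touchings. Each vertex lies in at most $s=2r$ branch sets, so $G'$ has maximum degree at most $s(q+2t+1)$. We work in $G'$ from now on.

Put $n=\lfloor N/(rs)\rfloor$. Greedily select $n$ of the weak models of each $F_j$, with distinct representative vertices. This gives a system $(H_y\mid y\in Y)$ of congestion at most $s$, with $Y=Y_1\cup\dots\cup Y_r$ and $|Y_j|=n$, such that $H_y$ is the vertex set of a weak model of $F_j$ for $y\in Y_j$. Let
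\[\gamma=\frac1{20r^2},\qquad L=1+\log_2\frac r\gamma,\qquad\delta=\frac1{2srL}.\]
Call a set $U$ \emph{heavy} if $|U\cap Y|>\gamma n$, and \emph{light} otherwise.

Start with the trivial partition of $V(G')$. While some heavy part $U$ is such that $Y\cap U$ is not $\delta$-well-linked in $G'[U]$, split $U$ along a violating cut. Charge $\delta$ to each vertex of $Y$ on a side containing at most half of $Y\cap U$. No vertex is charged more than $L$ times, so at most $\delta rnL=n/(2s)$ edges are cut. Thus, for each $j$, at least $n/2$ of the sets $H_y$ with $y\in Y_j$ lie within a single part. Call $j$ \emph{concentrated} if at least $n/4$ of them lie within heavy parts, and \emph{scattered} otherwise.

There are at most $r/\gamma$ heavy parts. So we can assign each concentrated $j$ to a heavy part containing at least $\gamma n/(4r)$ of its sets. Let $U$ be a heavy part with a nonempty set $J$ of assigned indices. Apply Lemma~\ref{lem:system} in $G'[U]$ to the system $(H_y\mid y\in Y(U))$, the colors used by the trees $F_j$ with $j\in J$, and a tree $T$ containing $F$ as a spanning subgraph. Keeping only the relevant branch sets, we obtain a packing of $\Omega(n)$ weak models of $\bigcup_{j\in J}F_j$ in $G'[U]$.

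Assign each light part independently to a uniformly random index in $[r]$. For scattered $j$, count the sets $H_y$ with $y\in Y_j$ that lie within a part assigned to $j$. This number has mean $\mu\ge n/(4r)$ and variance at most $\gamma n\mu$. By Chebyshev's inequality, it is less than $\mu/2$ with probability at most $4\gamma n/\mu\le16r\gamma<1/r$. Fix an assignment for which it is at least $n/(8r)$ for every scattered $j$. In the union of the light parts assigned to such a $j$, at least $n/(8rs)$ vertices are needed to meet all weak models of $F_j$. By the case of trees, this union has a packing of $\Omega(n)$ of them.

The packings we have found lie in disjoint sets of vertices, and together they cover all components of $F$. Combining them gives a packing of $\Omega(n)=\Omega(N)$ weak models of $F$.
\end{proof}

\section{Open problems}\label{sec:open}

In Theorem~\ref{thm:main}, each model has disjoint branch sets. In Theorem~\ref{thm:forests}, two branch sets of the same model may overlap, and our proof does not avoid this. Avoiding it would require topological arguments, since a grid with colored sides may contain many weak models of a forest and no ordinary one. We nevertheless expect the bound to stay linear.

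\begin{conjecture}
For every colorful forest $F$ there is a constant $c$ such that every colorful graph has either $k$ ordinary models of $F$ with every vertex in at most two of them, or a set of at most $ck$ vertices meeting all ordinary models of $F$.
\end{conjecture}

Our constants grow at least exponentially with $q$, because each step of the induction loses a constant factor. It would be interesting to know whether Corollaries~\ref{cor:menger} and~\ref{cor:routing} hold with $c$ polynomial in $q$.

\end{document}
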